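\documentclass[11pt, reqno]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\def\b{\mathbb }
\def\phi{\varphi }
\def\epsilon{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp limit theorems for radial random walks on $p\times q$-matrices of growing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider random walks on $\b R^p$ with rotation invariant steps whose lengths have a fixed law $\nu$. R\"osler and Voit proved a strong law of large numbers for the distance from the origin after $k$ steps in dimension $p_k$ if $p_k$ grows faster than every power of $k$, and a large deviation principle if it grows superexponentially. We determine the exact range of both theorems. The threshold for the strong law is $p_k/\ln\ln k\to\infty$, and at the critical rate we compute the set of limit points. Cram\'er's rate function governs the large deviations precisely if $p_k/k\to\infty$, and we find the rate functions in the two other regimes. More generally, we give necessary and sufficient conditions for arbitrary sequences of times and dimensions, for $p\times q$-matrices over $\b R,\b C,\b H$ and for Bessel random walks on matrix cones. The proofs use martingale estimates which are uniform in the number of steps, and a coupling with Wishart distributions on the cone of twice the rank.
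\end{abstract}

\section{Introduction}

How far from the origin is an isotropic random walk when both the number of steps and the dimension are large? Fix a probability measure $\nu\ne\delta_0$ on $[0,\infty[$. For each $p\in\b N$ let $X_1^p,X_2^p,\ldots$ be i.i.d.\ rotation invariant vectors in $\b R^p$ whose lengths have the law $\nu$, and put $Y_n^p:=X_1^p+\ldots+X_n^p$. If $\sigma^2(\nu):=\int s^2\,d\nu(s)$ is finite, then $\|Y_k^{p_k}\|^2/k\to\sigma^2(\nu)$ in probability whenever $p_k\to\infty$. R\"osler and Voit \cite{RV} showed that the convergence is almost sure if $\nu$ has compact support and $p_k/k^a\to\infty$ for all $a$. They left open whether this growth condition can be weakened.

To see what can be hoped for, recall that in a fixed dimension $p$ the law of the iterated logarithm makes $\|Y_k^p\|^2/k$ as large as about $2\sigma^2(\nu)\ln\ln k/p$ infinitely often. This suggests that $p_k$ must outgrow $\ln\ln k$. It turns out that nothing more is needed.

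\begin{theorem}\label{T1}
Assume that $\nu\neq\delta_0$ has a fourth moment, that $(p_k)$ is nondecreasing, and that the walks in different dimensions are independent.
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] $\|Y_k^{p_k}\|/\sqrt k\to\sqrt{\sigma^2(\nu)}$ almost surely if and only if $p_k/\ln\ln k\to\infty$.
\item[\rm(2)] If $p_k/\ln\ln k\to c\in\,]0,\infty[$, then almost surely the limit points of the sequence $\|Y_k^{p_k}\|^2/(k\sigma^2(\nu))$ form the interval $\{w>0:\ w-1-\ln w\le 2/c\}$.
\end{enumerate}
\end{theorem}

The sufficiency in (1) needs neither monotonicity nor independence. The fourth moment cannot be replaced by a lower one if $p_k=k$, while a second moment suffices if the same step lengths are used in all dimensions.

\medskip
As in \cite{RV}, we work in higher rank. Let $\b F=\b R,\b C$ or $\b H$, of real dimension $d$. Let $M_{p,q}$ be the space of $p\times q$-matrices over $\b F$ with the norm $\|x\|=(\tr x^*x)^{1/2}$, and $\Pi_q$ the cone of positive semidefinite $q\times q$-matrices. Put $\phi_p(x):=(x^*x)^{1/2}$. Given $\nu\in M^1(\Pi_q)$ and $p\ge q$, let $Y_n^p$ be the sum of $n$ i.i.d.\ matrices $X_l^p\in M_{p,q}$ whose law is invariant under left multiplication by unitary matrices and is mapped to $\nu$ by $\phi_p$. We write $\sigma^2:=\sigma^2(\nu):=\int s^2\,d\nu(s)$ and $\sigma:=\sqrt{\sigma^2}$ if the integral exists. We sometimes assume that
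\begin{equation}\tag{E}
\int_{\Pi_q} e^{c\|s\|^2}\,d\nu(s)<\infty\quad\text{for some } c>0 .
\end{equation}
By a \emph{realization} we mean a construction of the walks, one for each dimension, on a common probability space, with arbitrary dependence between them.

\begin{theorem}\label{T2}
Let $\nu\in M^1(\Pi_q)$ satisfy {\rm(E)} and not be a point measure. Let $p_k\ge q$ and $n_k\ge2$ be such that no pair $(p_k,n_k)$ occurs infinitely often, and consider the set $\mathcal C:=\{(p_k,\lfloor\log_2n_k\rfloor):k\in\b N\}$. Then $\phi_{p_k}(Y_{n_k}^{p_k})/\sqrt{n_k}\to\sigma$ almost surely for every realization if and only if
$$\sum_{(p,j)\in\mathcal C}e^{-\epsilon\min(p,2^j)}<\infty\quad\text{for all }\epsilon>0 .$$
\end{theorem}

This condition holds if $\min(p_k,n_k)/\ln k\to\infty$. It also holds if $n_k\to\infty$, $p_k/\ln\ln n_k\to\infty$ and $n_k/\ln p_k\to\infty$. For comparison, Theorem 1.4 of \cite{RV} requires compact support, $p_k/k^a\to\infty$ for all $a$, $p_k/(n_k\ln k)^2\to\infty$, and $n_k/(\ln k)^2\to\infty$. Theorem \ref{T2} is a consequence of Theorem \ref{SLLN}, which needs no moment assumption at all.

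The large deviation principle (LDP) in Section 6 of \cite{RV} concerns $q=1$, compactly supported $\nu$, and dimensions with $e^{an_k}/p_k\to0$ for all $a$. We treat all ranks and all regimes. With the determinant $\Delta$, put
$$\Lambda^*(a):=\sup_{y=y^*}\Bigl(\mathfrak R\tr(ya)-\ln\int e^{\mathfrak R\tr(ys^2)}\,d\nu(s)\Bigr),\qquad
K(w):=\tr w-q-\ln\Delta(w),$$
where $K(w)=\infty$ for singular $w\in\Pi_q$. For $x,a\in\Pi_q$ let
$$K(x|a):=\inf\{K(w):\ w\in\Pi_q,\ \sqrt a\,w\sqrt a=x\}.$$

\begin{theorem}\label{T3}
Assume {\rm(E)}, and let $p_k,n_k\to\infty$ with $dp_k/(2n_k)\to\theta\in[0,\infty]$. Then the matrices $\phi_{p_k}(Y_{n_k}^{p_k})^2/n_k$ satisfy an LDP
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] with speed $n_k$ and good rate function $\Lambda^*$, if $\theta=\infty$;
\item[\rm(2)] with speed $n_k$ and good rate function $x\mapsto\inf_{a\in\Pi_q}(\Lambda^*(a)+\theta K(x|a))$, if $0<\theta<\infty$;
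\item[\rm(3)] with speed $dp_k/2$ and good rate function $K(\,\cdot\,|\sigma^2)$, if $\theta=0$.
\end{enumerate}
\end{theorem}

For $\theta>0$, a weak LDP holds without any assumption on $\nu$, and for $q=1$ even the full one.

\medskip
The dimension may be replaced by a real parameter. The convolution of radial measures on $M_{p,q}$ induces a convolution $*_\mu$ on $\Pi_q$ of index $\mu=dp/2$. R\"osler \cite{R} extended it to all $\mu>\rho-1$, where $\rho:=d(q-\frac12)+1$, by
\begin{equation}\label{conv}
(\delta_r*_\mu\delta_s)(f)=c_\mu\int_{\{v\in M_{q,q}:\,v^*v<I\}}f\bigl(\sqrt{r^2+s^2+svr+rv^*s}\,\bigr)\,\Delta(I-vv^*)^{\mu-\rho}\,dv
\end{equation}
with a normalizing constant $c_\mu$. We call $\mu$ \emph{admissible} if $\mu>\rho-1$ or $\mu=dp/2$ with an integer $p\ge q$.

\begin{definition}
A \emph{Bessel random walk} of admissible index $\mu$ with law $\nu$ consists of i.i.d.\ \emph{step sizes} $s_1^\mu,s_2^\mu,\ldots$ with law $\nu$ and a process $(S_n^\mu)_{n\ge0}$ on $\Pi_q$ which, given the step sizes, is a Markov chain with $S_0^\mu=0$ and $n$-th transition kernel $x\mapsto\delta_x*_\mu\delta_{s_n^\mu}$. We put
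$$T_n^\mu:=(S_n^\mu)^2,\qquad A_n^\mu:=(s_1^\mu)^2+\ldots+(s_n^\mu)^2 .$$
A realization of a countable family of such walks has \emph{independent directions} if, given all step sizes of all walks, the chains are independent and have these transition kernels.
\end{definition}

For $\mu=dp/2$ one may take $s_n^\mu=\phi_p(X_n^p)$ and $S_n^\mu=\phi_p(Y_n^p)$. The Markov chains called Bessel random walks in \cite{RV} can always be equipped with step sizes on a larger probability space. Independent walks have independent directions, but the latter notion also allows \emph{common step sizes} $s_n^\mu=s_n$.

We mention the closest work since \cite{RV}. Central limit theorems were proved by Voit \cite{V2}, Grundmann \cite{G}, and Kabluchko and Marynych \cite{KM}. The three regimes of Theorem \ref{T3} already appear in \cite{G,KM}, and \cite{KM} also uses martingale methods and contains a functional weak law. Recently, Bignamini, Casini and Martinelli \cite{BCM} compared the squared length of a walk in $\b R^p$ with the sum of its squared step lengths, which may be dependent. They obtain almost sure convergence of the difference under moment conditions, with one observation time for each dimension. Their bounds decay polynomially in $p$ and thus do not reach logarithmic growth rates. Comparisons of sums of uniform vectors on spheres with Gaussian vectors are classical, see \cite{KK,BC,NT}. In particular, for integer dimensions Lemma \ref{laplace}(1) below follows from the moment inequalities in \cite{KK,BC}.

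The proofs in \cite{RV} replace Bessel functions by exponential functions at the cost of an additive error $O(1/\mu)$, and this error forces the growth conditions. We instead freeze the step sizes and show that $T_n^\mu$ is close to $A_n^\mu$ outside an event of probability $O(e^{-c\mu})$, simultaneously for all $n$ in a dyadic block. For large deviations we couple $T_n^\mu$ with a Wishart matrix of mean $A_n^\mu$. For general $\mu$ there is no ambient vector space in which to do so, and we use the Bessel convolution of rank $2q$ in its place.

Section 2 recalls the required facts on Bessel convolutions. Sections 3 and 4 contain the estimates for frozen step sizes and the coupling. The strong laws are proved in Section 5, the large deviation principles in Section 6, and Section 7 deals with the critical growth rate.

\section{Bessel functions and Bessel convolutions on matrix cones}

\subsection{Known facts}

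Let $H_q$ be the space of Hermitian $q\times q$-matrices, $N:=q+\frac d2q(q-1)$ its dimension, and $\Omega_q$ the interior of $\Pi_q$. The Bessel function of index $\mu$ is the series
$$J_\mu(y)=\sum_{\lambda}\frac{(-1)^{|\lambda|}}{(\mu)_\lambda|\lambda|!}\,Z_\lambda(y)$$
in the zonal polynomials $Z_\lambda$, see \cite{FK}. By the stability of Jack polynomials, $J_\mu(y)$ is a function of the nonzero eigenvalues of $y$ which does not depend on $q$; see Section 4 of \cite{V1}. For $q=1$ it does not depend on $d$ either.

For admissible $\mu$, the convolution $*_\mu$ on $M^1(\Pi_q)$ is commutative, associative and weakly continuous, with identity $\delta_0$. For $\mu>\rho-1$ it defines a hypergroup whose characters are the bounded functions $s\mapsto J_\mu(xs^2x)$, $x\in\Pi_q$ \cite{R}. A probability measure is determined by its integrals against the characters \cite{BH}.

\subsection{Walks with prescribed steps}

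For $a_1,\ldots,a_n\in\Pi_q$ let $Q_\mu(a_1,\ldots,a_n)$ be the image of $\delta_{\sqrt{a_1}}*_\mu\cdots*_\mu\delta_{\sqrt{a_n}}$ under $s\mapsto s^2$. For $\mu>\rho-1$, a random matrix $T$ has this law if and only if
\begin{equation}\label{char}
E\,J_\mu(xTx)=\prod_{l=1}^nJ_\mu(xa_lx)\quad\text{for all }x\in\Pi_q .
\end{equation}
A \emph{walk with prescribed steps} $a_1,a_2,\ldots$ is a Markov chain with $T_0=0$ and $n$-th transition kernel $t\mapsto Q_\mu(t,a_n)$. We then write $A_n:=a_1+\ldots+a_n$. For $m<n$, the law of $T_n$ given $T_0,\ldots,T_m$ is $Q_\mu(T_m,a_{m+1},\ldots,a_n)$. Given its step sizes, $(T_n^\mu)$ is such a walk.

In rank one and for $\mu\ge1/2$ we obtain Kingman's walks \cite{K}:
\begin{equation}\label{rec}
T_n=T_{n-1}+a_n+2v_n\sqrt{a_nT_{n-1}}.
\end{equation}
Here the $v_n$ are independent copies of a variable $v$ with density proportional to $(1-v^2)^{\mu-3/2}$ on $]-1,1[$, or of a symmetric random sign if $\mu=1/2$.

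The next lemma is a variant of the results on homomorphisms in Section 4 of \cite{V1}.

\begin{lemma}\label{compress}
Let $b\in M_{q,q'}$. Assume that $\mu>d(\max(q,q')-\frac12)$, or that $q'=1$ and $\mu$ is admissible. If $T$ has the law $Q_\mu(a_1,\ldots,a_n)$, then $b^*Tb$ has the law $Q_\mu(b^*a_1b,\ldots,b^*a_nb)$.

In particular, if $(T_n)$ is a walk with prescribed steps $a_n$ and $u\in\b F^q$, then $(u^*T_nu)$ is a walk of the form \eqref{rec} with the same index and steps $u^*a_nu$.
\end{lemma}

\begin{proof}
For $x\in\Pi_{q'}$ put $y:=(bx^2b^*)^{1/2}\in\Pi_q$. For $t\in\Pi_q$, the matrices $xb^*tbx$ and $yty$ both have the same nonzero eigenvalues as $\sqrt t\,y^2\sqrt t$. Thus $J_\mu(xb^*tbx)=J_\mu(yty)$, and under the first assumption the claim follows from \eqref{char}. In the remaining case $\mu=dp/2$ and $q'=1$. Here it suffices to note that if $X\in M_{p,q}$ is radial, then $Xb$ is rotation invariant in $\b F^p=\b R^{2\mu}$. The last assertion is the case $n=2$, applied to each transition.
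\end{proof}

\section{Estimates for walks with prescribed steps}

Except in Corollary \ref{trace}, $(T_n)$ is in this section the rank one walk \eqref{rec} with $\mu\ge1/2$ and arbitrary steps $a_n\ge0$. Notice that $T_n-A_n$ is a martingale.

\begin{lemma}\label{laplace}
For $z\ge0$ with $zA_n<1$,
$$\text{\rm(1)}\quad E\,e^{\mu zT_n}\le(1-zA_n)^{-\mu},\qquad\qquad
\text{\rm(2)}\quad E\,e^{-\mu z(T_n-A_n)}\le e^{\mu z^2A_n^2/2}.$$
Part {\rm(2)} also holds for $zA_n=1$.
\end{lemma}

\begin{proof}
For real $y$ we have $E\,e^{2yv}=\sum_{i\ge0}y^{2i}/((\mu)_i\,i!)\le e^{y^2/\mu}$. Hence \eqref{rec} gives
\begin{equation}\label{step}
E\,e^{\mu zT_n}\le e^{\mu za_n}\,E\,e^{\mu(z+z^2a_n)T_{n-1}}\quad\text{for all }z\in\b R .
\end{equation}
We use induction on $n$. For (1), the inequalities $e^{za_n}\le(1-za_n)^{-1}$ and $z+z^2a_n\le z/(1-za_n)$ bound the right side by
$$(1-za_n)^{-\mu}\Bigl(1-\frac{zA_{n-1}}{1-za_n}\Bigr)^{-\mu}=(1-zA_n)^{-\mu}.$$
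For (2), apply \eqref{step} with $-z$ and put $z':=z-z^2a_n\in[0,z]$. Then
\begin{align*}
\mu^{-1}\ln E\,e^{-\mu zT_n}&\le-za_n-z'A_{n-1}+z^2A_{n-1}^2/2\\
&=-zA_n+z^2(a_nA_{n-1}+A_{n-1}^2/2)\le-zA_n+z^2A_n^2/2 .\qedhere
\end{align*}
\end{proof}

The choice $z=1/(2A_n)$ in (2) yields
\begin{equation}\label{half}
P(T_n\le A_n/2)\le e^{-\mu/8}\qquad(A_n>0).
\end{equation}

\begin{proposition}\label{maximal}
For $L>0$ and $0<\epsilon\le1$,
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] $P(\exists\, n:\ A_n\le L,\ |T_n-A_n|\ge\epsilon L)\le2e^{-\mu\epsilon^2/4}$;
\item[\rm(2)] $P(\exists\, n:\ A_n\ge L,\ T_n\le L/4)\le3e^{-\mu/8}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Doob's inequality to the submartingales $e^{\pm\mu z(T_n-A_n)}$ up to any time $m$ with $A_m\le L$. For the lower deviation, Lemma \ref{laplace}(2) with $z=\epsilon/L$ gives the bound $e^{-\mu\epsilon^2/2}$. For the upper deviation take $zL=\epsilon/(1+\epsilon)$. As $-y-\ln(1-y)$ increases on $[0,1[$, Lemma \ref{laplace}(1) gives the bound $e^{-\mu(\epsilon-\ln(1+\epsilon))}\le e^{-\mu\epsilon^2/4}$.

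(2) The claim is trivial for $\mu\le1$. For $\mu>1$, $t>0$ and $a\ge0$,
$$E\bigl(t+a+2v\sqrt{ta}\,\bigr)^{1-\mu}\le\max(t,a)^{1-\mu}\le t^{1-\mu}.$$
Indeed, for $t\ne a$ the first relation is an equality by the generating function and the orthogonality of the Gegenbauer polynomials $C_i^{\mu-1}$, and the case $t=a$ follows from Fatou's lemma. Let $m$ be the first index with $A_m\ge L$. On $\{T_m>L/2\}$, the process $(T_n^{1-\mu})_{n\ge m}$ is a nonnegative supermartingale, so it reaches $(L/4)^{1-\mu}$ with conditional probability at most $2^{1-\mu}$. Together with \eqref{half} this proves (2).
\end{proof}

The order $e^{-c\epsilon^2\mu}$ in (1) cannot be improved:

\begin{lemma}\label{anti}
There is an absolute constant $c_0>0$ with the following property. If $a_1,\ldots,a_n$ can be split into two groups, each with sum at least $L>0$, then
$$P(|T_n-t|\ge\epsilon L)\ge c_0\,\epsilon\,e^{-8\epsilon^2\mu}\quad\text{for all }t\in\b R,\ 0<\epsilon\le1/4 .$$
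\end{lemma}

\begin{proof}
By commutativity and associativity, $T_n$ has the law of $T'+T''+2v\sqrt{T'T''}$, where $T',T'',v$ are independent and $T',T''$ belong to the two groups. By \eqref{half}, both $T'$ and $T''$ exceed $L/2$ with probability at least $(1-e^{-1/16})^2$. In this case $|T_n-t|\ge\epsilon L$ as soon as $|v|\ge\epsilon$ and $v(T'+T''-t)\ge0$. As $v$ is symmetric, it remains to bound $P(v\ge\epsilon)$. For $\mu\le3/2$ this probability is at least $(1-\epsilon)/2$. For $\mu>3/2$ it is at least $P(\epsilon\le v\le2\epsilon)\ge\frac\epsilon2(1-4\epsilon^2)^\mu\ge\frac\epsilon2e^{-8\epsilon^2\mu}$.
\end{proof}

\begin{corollary}\label{trace}
Let $(T_n)$ be a walk on $\Pi_q$ with prescribed steps and admissible index $\mu$. If $L>0$ and $\tr A_m\le L$, then
$$P\bigl(\max_{n\le m}\tr T_n\ge t\bigr)\le\bigl(2e^{-t/(2L)}\bigr)^\mu\quad\text{for all }t>0 .$$
\end{corollary}

\begin{proof}
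By Lemma \ref{compress}, the diagonal entries of $T_n$ are rank one walks, so $\tr T_n$ is a submartingale. We may assume $A_m\neq 0$. Then $\tr T_m/\tr A_m$ is a convex combination of the ratios $(T_m)_{ii}/(A_m)_{ii}$ with $(A_m)_{ii}>0$. Convexity and Lemma \ref{laplace}(1) give $E\exp(\mu\tr T_m/(2L))\le2^\mu$, and Doob's inequality applies.
\end{proof}

\section{Comparison with Wishart distributions}

The function $K$ is convex, vanishes only at $I$, and its level sets are compact subsets of $\Omega_q$. Hence $K(\,\cdot\,|a)$ has compact level sets and vanishes only at $a$. Since $w-1-\ln w\ge(\sqrt w-1)^2$ for $w>0$, we also have
\begin{equation}\label{Ksqrt}
\|I-\sqrt w\|^2\le K(w)\qquad(w\in\Pi_q).
\end{equation}
For $\mu>d(q-1)/2$, let $W_\mu$ be a Wishart matrix with the density
$$g(\mu)^{-1}e^{-\mu K(w)}\Delta(w)^{-N/q}\quad\text{on }\Omega_q,\qquad g(\mu)=e^{q\mu}\mu^{-q\mu}\,\Gamma_{\Omega_q}(\mu).$$
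Here $\Gamma_{\Omega_q}(\mu)$ is a constant multiple of $\prod_{i=0}^{q-1}\Gamma(\mu-id/2)$, so $g(\mu)\sim c\mu^{-N/2}$ by Stirling's formula.

\begin{lemma}\label{wishart}
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] $E\,J_\mu(z^*W_\mu z)=e^{-\|z\|^2/\mu}$ for $\mu>\rho-1$ and $z\in M_{q,q}$.
\item[\rm(2)] There is $C=C(q,d)\ge1$ with $E\,e^{\mu K(W_\mu)/2}\le C$ for all $\mu\ge2dq$.
\item[\rm(3)] As $\mu\to\infty$, $W_\mu$ satisfies the LDP with speed $\mu$ and good rate function $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For invertible $z$, (1) is obtained by a linear substitution from the formula
$$\int_{\Omega_q}e^{-\mathfrak R\tr(yw)}J_\mu(w)\Delta(w)^{\mu-N/q}\,dw=\Gamma_{\Omega_q}(\mu)\Delta(y)^{-\mu}e^{-\tr y^{-1}}\qquad(y\in\Omega_q)$$
in Section XV.2 of \cite{FK}. It extends to all $z$ by continuity. The expectation in (2) is $g(\mu/2)/g(\mu)$, which is continuous in $\mu$ and tends to $2^{N/2}$. The lower bound in (3) can be read off from the density. The upper bound follows from $P(W_\mu\in F)\le e^{-(\mu-dq)\inf_FK}g(dq)/g(\mu)$ for $\mu>dq$.
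\end{proof}

We metrize $\Pi_q$ by $\dist(x,y):=\|\sqrt x-\sqrt y\|$. The inequality of Araki and Yamagami \cite{AY} states that
\begin{equation}\label{AY}
\dist(X^*X,Y^*Y)\le\sqrt2\,\|X-Y\|\qquad(X,Y\in M_{p,q}).
\end{equation}
It is proved there for complex operators. Rectangular matrices are covered by adding zeros, and quaternionic ones by their complex representation.

\begin{theorem}\label{coupling}
Let $\mu\ge2dq$ and $a_1,\ldots,a_n\in\Pi_q$ with sum $A$, and let $m>0$ with $\tr a_l\le m$ for all $l$. There are random variables $T,V\in\Pi_q$ and $B\ge0$ on one probability space such that $T$ has the law $Q_\mu(a_1,\ldots,a_n)$, $V$ has the law of $\sqrt A\,W_\mu\sqrt A$, $B$ is independent of $T$, and for all $r,\eta>0$,
\begin{align}
P(\dist(T,V)\ge r,\ B\le\eta)&\le\bigl(2e^{-r^2/(4\eta)}\bigr)^\mu,\label{c1}\\
P(B>\eta)&\le C^{\tr A/m}\,e^{-\mu\eta/(2m)}.\label{c2}
\end{align}
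\end{theorem}

\begin{proof}
Let $W^{(1)},\ldots,W^{(n)}$ be independent copies of $W_\mu$, and put
$$c_l:=\bigl(\sqrt{a_l}\,,\ \sqrt{W^{(l)}}\sqrt{a_l}\,\bigr)\in M_{q,2q},\qquad B:=\sum_{l=1}^nK(W^{(l)})\tr a_l .$$
As $\mu>d(2q-\frac12)$, the convolution of index $\mu$ exists in rank $2q$. Given the $W^{(l)}$, let $\Xi\in\Pi_{2q}$ have the law $Q_\mu(c_1^*c_1,\ldots,c_n^*c_n)$. With $b_1:=\binom I0$ and $b_2:=\binom0I$ in $M_{2q,q}$, define
$$T:=b_1^*\Xi b_1,\qquad V:=b_2^*\Xi b_2,\qquad D:=(b_1-b_2)^*\Xi(b_1-b_2).$$
By Lemma \ref{compress}, their conditional laws are the measures $Q_\mu$ with the steps
$$a_l,\qquad\sqrt{a_l}\,W^{(l)}\sqrt{a_l},\qquad\sqrt{a_l}\,\bigl(I-\sqrt{W^{(l)}}\bigr)^2\sqrt{a_l}$$
respectively. The first of these laws does not involve the $W^{(l)}$. So $T$ has the required law and is independent of $B$. By \eqref{char} and Lemma \ref{wishart}(1),
$$E\,J_\mu(xVx)=\prod_le^{-\tr(xa_lx)/\mu}=E\,J_\mu(x\sqrt A\,W_\mu\sqrt A\,x)\qquad(x\in\Pi_q),$$
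which identifies the law of $V$.

Inequality \eqref{AY} for $X=\sqrt\Xi\,b_1$ and $Y=\sqrt\Xi\,b_2$ gives $\dist(T,V)^2\le2\tr D$. By \eqref{Ksqrt}, the traces of the steps of $D$ add up to at most $B$. Thus \eqref{c1} follows from Corollary \ref{trace}, applied conditionally. Finally, Jensen's inequality and Lemma \ref{wishart}(2) give $E\,e^{\mu B/(2m)}\le\prod_lC^{\tr a_l/m}$, and \eqref{c2} follows.
\end{proof}

For small steps, \eqref{c2} makes $T$ and $V$ exponentially equivalent. For large steps this fails, but the independence of $B$ and $T$ still yields a bound in one direction. This is what will allow us to dispense with assumptions on the tails of $\nu$.

\begin{corollary}\label{local}
Let $a\in\Pi_q$. Below, $T$ has the law $Q_\mu(a_1,\ldots,a_n)$, where $n$ and the $a_l\in\Pi_q$ are arbitrary, and $A=\sum_la_l$.
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] If $F\subset\Pi_q$ is closed and $c<\inf_FK(\,\cdot\,|a)$, there is $\delta>0$ such that $P(T\in F)\le e^{-c\mu}$ whenever $\mu\ge1/\delta$ and $\|A-a\|<\delta$.
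\item[\rm(2)] If $G\subset\Pi_q$ is open and $c>\inf_GK(\,\cdot\,|a)$, there is $\delta>0$ such that $P(T\in G)\ge e^{-c\mu}$ whenever $\mu\ge1/\delta$, $\|A-a\|<\delta$ and $\max_l\tr a_l\le\delta$.
\item[\rm(3)] For each $c>0$ there is $\delta>0$ such that $P(\tr T\le\delta\tr A)\le e^{-c\mu}$ whenever $\mu\ge1/\delta$ and $A\ne0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (2) it suffices to prove the corresponding large deviation bounds along arbitrary sequences of data with $\mu_k\to\infty$ and $A_k\to a$, where in (2) also $\max_l\tr a_{k,l}\le m_k\to0$. Let $T_k,V_k,B_k$ be as in Theorem \ref{coupling}. By Lemma \ref{wishart}(3) and the contraction principle for the pairs $(A_k,W_{\mu_k})$, the $V_k$ satisfy the LDP with speed $\mu_k$ and good rate function $K(\,\cdot\,|a)$.

(1) Let $F^r$ be the closed $r$-neighborhood of $F$. By independence and \eqref{c1},
$$P(T_k\in F)\,P(B_k\le\eta)\le P(V_k\in F^r)+\bigl(2e^{-r^2/(4\eta)}\bigr)^{\mu_k}.$$
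Moreover $P(B_k\le\eta)\to1$, by \eqref{c2} with $m=1+\sup_k\tr A_k$. Therefore
$$\limsup_k\mu_k^{-1}\ln P(T_k\in F)\le\max\bigl(-\inf\nolimits_{F^r}K(\,\cdot\,|a),\ \ln2-r^2/(4\eta)\bigr).$$
Let $\eta\to0$ and then $r\to0$. As the rate function is good, the right side tends to $-\inf_FK(\,\cdot\,|a)$.

(2) Now \eqref{c2} with $m=m_k$ gives $\mu_k^{-1}\ln P(B_k>\eta)\to-\infty$ for each $\eta>0$. In view of \eqref{c1}, $T_k$ and $V_k$ are exponentially equivalent. Hence they satisfy the same LDP \cite[Theorem 4.2.13]{DZ}.

(3) By scaling we may assume $\tr A=1$. Choose $\eta\in\,]0,1[$ with $\eta-1-\ln\eta>c$, and let $F:=\{x:\tr x\le\eta\}$. If $\tr a=1$ and $\sqrt a\,w\sqrt a\in F$, then $w$ has an eigenvalue $\le\eta$. So $\inf_FK(\,\cdot\,|a)>c$, and (3) follows from (1) and the compactness of $\{a\in\Pi_q:\tr a=1\}$.
\end{proof}

\section{Laws of large numbers}

Let $\mu_k$ be admissible indices and $n_k\ge2$ integers such that no pair $(\mu_k,n_k)$ occurs infinitely often. We abbreviate
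$$\bar T_k:=T_{n_k}^{\mu_k}/n_k,\qquad\bar A_k:=A_{n_k}^{\mu_k}/n_k .$$
We call $(\mu_k,\lfloor\log_2n_k\rfloor)$ the \emph{cell} of $k$ and denote the set of all cells by $\mathcal C$. Each cell belongs to only finitely many $k$. The decisive growth condition is
\begin{equation}\tag{G}
\sum_{(\mu,j)\in\mathcal C}e^{-\epsilon\mu}<\infty\quad\text{for all }\epsilon>0 .
\end{equation}
We say that \emph{the strong law holds} if $\bar T_k$ converges almost surely to a constant $x\in\Pi_q$, that is, $S_{n_k}^{\mu_k}/\sqrt{n_k}\to\sqrt x$.

\begin{theorem}\label{SLLN}
Let $\nu\in M^1(\Pi_q)$ be arbitrary, $\nu\neq\delta_0$.
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] Assume {\rm(G)}. Then for every realization, almost surely, $(\bar T_k)$ converges if and only if $(\bar A_k)$ does, and the limits agree.
\item[\rm(2)] If the strong law holds for some realization with independent directions, then {\rm(G)} holds.
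\end{enumerate}
Thus, for independent directions, the strong law holds if and only if {\rm(G)} is satisfied and $\bar A_k$ converges almost surely to a constant.
\end{theorem}

\begin{proof}
(1) Fix $u\in\b F^q$ and $M\in\b N$. For each cell $(\mu,j)$ we condition on the step sizes of the walk of index $\mu$ and apply Proposition \ref{maximal} to $(u^*T_n^\mu u)_n$, with $L=2^{j+1}M$ and $\epsilon=M^{-2}$. By (G), the probabilities of the two exceptional events are summable over $\mathcal C$. If $k$ has the cell $(\mu,j)$, then $Mn_k<L\le2Mn_k$. So the Borel--Cantelli lemma shows that almost surely, for all large $k$,
$$|u^*\bar T_ku-u^*\bar A_ku|\le2/M\qquad\text{or}\qquad\min(u^*\bar T_ku,\ u^*\bar A_ku)\ge M/4 .$$
If one of the two sequences is bounded, the second alternative is excluded for large $M$, and the difference tends to $0$. As finitely many of the functionals $x\mapsto u^*xu$ span the dual of $H_q$, (1) follows.

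(2) Suppose that $\bar T_k\to x$ almost surely, but that the series in (G) diverges for $\epsilon=\eta$. It still diverges when restricted to the even $j$ or to the odd $j$. Choosing one $k$ for each of the corresponding cells, we get a set $\mathcal I\subset\b N$ with $\sum_{k\in\mathcal I}e^{-\eta\mu_k}=\infty$. For $k\in\mathcal I$ let $m_k$ be the largest $n_i<n_k$ with $i\in\mathcal I$ and $\mu_i=\mu_k$, or $0$ if there is none. Then $m_k<n_k/2$ and $n_k-m_k\ge2$. Hence $\{m_k+1,\ldots,n_k\}$ splits into two groups with at least $n_k/6$ elements each.

Choose $u\in\b F^q$ with $\kappa:=\nu(\{s:u^*s^2u\ge1\})>0$. In each group, the proportion of $l$ with $u^*(s_l^{\mu_k})^2u\ge1$ lies in $[0,1]$ and has mean $\kappa$. So it is at least $\kappa/2$ with probability at least $\kappa/2$. Let $E_k$ be the event that this happens in both groups; then $P(E_k)\ge\kappa^2/4$. The series
$$\Sigma:=\sum_{k\in\mathcal I}1_{E_k}e^{-\eta\mu_k}$$
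diverges with positive probability. For otherwise $P(\Sigma\le R)\ge1-\kappa^2/8$ for some $R$, which leads to $R\ge E(\Sigma1_{\{\Sigma\le R\}})\ge\frac{\kappa^2}8\sum_{k\in\mathcal I}e^{-\eta\mu_k}=\infty$.

Fix $0<\epsilon\le1/4$ with $8\epsilon^2\le\eta$, and let $D_k:=\{|u^*\bar T_ku-u^*xu|\ge\epsilon\kappa/12\}$. Condition on all step sizes and on the walk of index $\mu_k$ up to time $m_k$. On $E_k$, Lemma \ref{anti} applies with $L=\kappa n_k/12$, where the additional step $u^*T_{m_k}^{\mu_k}u$ is put into either group. Thus $D_k$ has conditional probability at least $c_0\epsilon e^{-\eta\mu_k}1_{E_k}$. We condition successively within each walk and use the conditional independence of the walks. For finite $\mathcal I'\subset\mathcal I$ this yields
$$P\bigl(\text{no $D_k$ with $k\in\mathcal I'$ occurs}\,\big|\,\text{step sizes}\bigr)\le\prod_{k\in\mathcal I'}\bigl(1-c_0\epsilon e^{-\eta\mu_k}1_{E_k}\bigr).$$
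So almost surely on $\{\Sigma=\infty\}$, infinitely many $D_k$ occur. This contradicts $\bar T_k\to x$.
\end{proof}

The remaining condition on $\bar A_k$ concerns ordinary sums of i.i.d.\ matrices. We make it explicit in three situations. The first is immediate from Kolmogorov's strong law, as $\tr A_n/n\to\infty$ if there is no second moment.

\begin{corollary}\label{common}
Let $\nu\neq\delta_0$ and $n_k\to\infty$. For common step sizes and independent directions, the strong law holds if and only if $\nu$ has a second moment and {\rm(G)} is satisfied. The limit is $\sigma^2$.
\end{corollary}

The next result contains Theorem \ref{T2}.

\begin{corollary}\label{expo}
Let $\nu$ satisfy {\rm(E)} and not be a point measure. The following are equivalent:
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] $\bar T_k\to\sigma^2$ almost surely for every realization.
\item[\rm(2)] $\bar T_k\to\sigma^2$ almost surely for independent walks.
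\item[\rm(3)] $\sum_{(\mu,j)\in\mathcal C}e^{-\epsilon\min(\mu,2^j)}<\infty$ for all $\epsilon>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (3), so that (G) holds. For $\delta>0$, Chernoff's bound gives $\epsilon>0$ with $P(\exists\,n\ge2^j:\|A_n^\mu/n-\sigma^2\|>\delta)=O(e^{-\epsilon2^j})$. Summing over the cells, we get $\bar A_k\to\sigma^2$ almost surely. Hence (1) holds, and (1) implies (2).

Assume (2). By Theorem \ref{SLLN}, (G) holds and $\bar A_k\to\sigma^2$ almost surely. Choose $u$ such that $\xi:=u^*s^2u$ is not $\nu$-almost surely constant, and let $\epsilon>0$. The Cram\'er rate function of $\xi$ is continuous at $E\xi$ and vanishes there. So by Cram\'er's theorem there are $\delta,c>0$ with
$$P(u^*A_n^\mu u/n<E\xi-\delta)\ge ce^{-\epsilon n}\quad\text{for all }n\ge1 .$$
Let $m(\mu):=\min\{n_k:\mu_k=\mu\}$. The second Borel--Cantelli lemma shows that $\sum_\mu e^{-\epsilon m(\mu)}<\infty$. As $2^j>m(\mu)/2$ for each cell $(\mu,j)$, it follows that $\sum_{(\mu,j)\in\mathcal C}e^{-2\epsilon2^j}<\infty$. Together with (G) this gives (3).
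\end{proof}

We finally turn to the case $n_k=k$, which includes Theorem \ref{T1}(1).

\begin{corollary}\label{nk}
Let $\nu\ne\delta_0$, $n_k=k\ge2$ and $\mu_k=dp_k/2$ with integers $p_k\ge q$. Let $0<\beta\le1$.
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] If $p_k/\ln\ln k\to\infty$, then {\rm(G)} holds. For nondecreasing $(p_k)$ the converse is also true.
\item[\rm(2)] Let $p_k/\ln\ln k\to\infty$. Assume that $\nu$ has a fourth moment, or that $p_k=O(k^\beta)$ and $\nu$ has a moment of order $2+2\beta$. Then $\bar T_k\to\sigma^2$ almost surely for every realization.
\item[\rm(3)] If $p_k-\lfloor k^\beta\rfloor$ is constant and the strong law holds for independent walks, then $\nu$ has a moment of order $2+2\beta$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $p_k/\ln\ln k\to\infty$, then $e^{-\epsilon\mu}\le j^{-2}e^{-\epsilon\mu/2}$ for all but finitely many cells. This is summable over $j\in\b N$ and $\mu\in\frac d2\b N$. Conversely, (G) implies $\sum_je^{-\epsilon p_{2^j}}<\infty$. If the terms are nonincreasing, then $je^{-\epsilon p_{2^j}}\to0$ for each $\epsilon>0$, and hence $p_k/\ln\ln k\to\infty$.

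(2) In the first case put $\beta=1$. Let $f(m):=P(\sup_{n\ge m}\|A_n^\mu/n-\sigma^2\|>\epsilon)$, which does not depend on $\mu$. As $s^2$ has a moment of order $1+\beta$, the theorem of Baum and Katz \cite{BK} gives $\sum_mm^{\beta-1}f(m)<\infty$. By monotonicity, $\sum_j2^{\beta j}f(2^j)<\infty$. Let $m_1<m_2<\ldots$ be the times $k$ at which a dimension occurs for the first time. In both cases only $O(2^{\beta j})$ of them are below $2^{j+1}$, so $\sum_if(m_i)<\infty$. Each dimension is used finitely often. Therefore $\bar A_k\to\sigma^2$ almost surely, and Theorem \ref{SLLN}(1) applies.

(3) Here $m_i\sim i^{1/\beta}$. By Theorem \ref{SLLN} there is a constant $R$ such that, almost surely, $\tr\bar A_k\le R$ for large $k$. So only finitely many of the independent events $\{\max_{l\le m_i}\|s_l^{\mu_{m_i}}\|^2>Rm_i\}$ occur, and their probabilities are summable. Since $1-(1-t)^m\ge\frac12\min(1,mt)$, we get $\sum_im_i\,\nu(\|s\|^2>Rm_i)<\infty$. The claim follows because $\sum_{i:\,Rm_i<t}m_i$ is of exact order $t^{1+\beta}$.
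\end{proof}

\begin{remarks}
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] The first sufficient condition stated after Theorem \ref{T2} follows by bounding the sum over $\mathcal C$ by $\sum_ke^{-\epsilon\min(p_k,n_k/2)}$. Under the second one, $e^{-\epsilon p}\le j^{-2}e^{-\epsilon p/2}$ and $e^{-\epsilon2^j}\le p^{-2}e^{-\epsilon2^{j-1}}$ for all but finitely many cells.
\item[\rm(2)] The iterated logarithm arises because a slowly growing integer dimension keeps the same walk in use for a long time. If the real indices $\mu_k$ increase strictly, then (G) reads $\sum_ke^{-\epsilon\mu_k}<\infty$ for all $\epsilon>0$, which is equivalent to $\mu_k/\ln k\to\infty$.
\item[\rm(3)] For independent walks, heavy-tailed $\nu$ and irregular sequences $(\mu_k,n_k)$, we do not give a more explicit form of the condition on $\bar A_k$.
\end{enumerate}
\end{remarks}

\section{Large deviation principles}

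We keep the notation $\bar T_k,\bar A_k$, and write $s_l$ and $A_n$ for the step sizes of any one of the walks and their square sums. We use the terminology of \cite{DZ}; in a \emph{weak} LDP the upper bound is required for compact sets only. We need Cram\'er's theorem in the following form \cite[Theorem 6.1.3, Corollary 6.1.6]{DZ}. For every $\nu$, the means $A_n/n$ satisfy the weak LDP with rate function $\Lambda^*$, and $n^{-1}\ln P(A_n/n\in U)\to-\inf_U\Lambda^*$ for open convex $U\subset H_q$. In particular $\inf\Lambda^*=0$. Under (E), the full LDP holds and $\Lambda^*$ is good. Put
$$I_\theta(x):=\inf_{a\in\Pi_q}\bigl(\Lambda^*(a)+\theta K(x|a)\bigr)\qquad(0<\theta\le\infty)$$
with the convention $\infty\cdot0=0$, so that $I_\infty=\Lambda^*$. The following result contains Theorem \ref{T3}.

\begin{theorem}\label{LDP}
Let $\nu\in M^1(\Pi_q)$, and let $\mu_k,n_k\to\infty$ with $\mu_k/n_k\to\theta\in[0,\infty]$.
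\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] If $\theta>0$, then $(\bar T_k)$ satisfies the weak LDP with speed $n_k$ and rate function $I_\theta$. Under {\rm(E)}, the full LDP holds and $I_\theta$ is good. For $q=1$, the full LDP holds for every $\nu$.
\item[\rm(2)] Assume that $\nu$ has a second moment and that
\begin{equation}\label{super}
\mu_k^{-1}\ln P(\|\bar A_k-\sigma^2\|\ge\delta)\to-\infty\quad\text{for all }\delta>0 .
\end{equation}
This is the case if $\theta=0$ and {\rm(E)} holds. Then $(\bar T_k)$ satisfies the LDP with speed $\mu_k$ and good rate function $K(\,\cdot\,|\sigma^2)$.
\end{enumerate}
\end{theorem}

For the lower bound, we first note that deviations of $A_n/n$ can be produced by small steps.

\begin{lemma}\label{small}
For $a\in\Pi_q$ and $\delta>0$,
$$\liminf_{n\to\infty}\frac1n\ln P\bigl(\|A_n/n-a\|<\delta,\ \max_{l\le n}\|s_l\|^2\le\delta n\bigr)\ge-\Lambda^*(a).$$
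\end{lemma}

\begin{proof}
Let $c>\Lambda^*(a)$, and choose $m$ with $P(\|A_m/m-a\|<\delta/2)\ge e^{-cm}$. On this event, $\|s_l\|^2\le\tr A_m\le R$ for $l\le m$ with a constant $R$. We may assume that $\nu(\|s\|^2\le R)\ge1/2$. Require that each of the first $\lfloor n/m\rfloor$ blocks of $m$ steps has its mean within $\delta/2$ of $a$, and that $\|s_l\|^2\le R$ for the remaining steps. This has probability at least $2^{-m}e^{-cn}$, and for large $n$ it implies the event in question.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LDP}]
Given the step sizes, $\bar T_k$ has the law $Q_{\mu_k}$ with the steps $s_l^2/n_k$, $l\le n_k$, whose sum is $\bar A_k$.

We first check that $I_\theta$ is lower semicontinuous for $0<\theta<\infty$. Suppose that $x_i=\sqrt{a_i}\,w_i\sqrt{a_i}\to x$ and $\Lambda^*(a_i)+\theta K(w_i)\le c$. The $w_i$ stay in a compact subset of $\Omega_q$, and thus the $a_i$ are bounded. Passing to a convergent subsequence gives $I_\theta(x)\le c$.

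\emph{Lower bound in {\rm(1)}.} Let $G$ be open and $x\in G$. For $0\le\theta<\infty$ and $K(x|a)<\infty$, Corollary \ref{local}(2) and Lemma \ref{small} yield
\begin{equation}\label{lower}
\liminf_k n_k^{-1}\ln P(\bar T_k\in G)\ge-\Lambda^*(a)-\theta K(x|a).
\end{equation}
For $\theta=\infty$, apply Corollary \ref{local}(1) to $a=x$ and $F=\Pi_q\setminus G$. It shows that $\bar T_k\in G$ has conditional probability at least $1/2$ if $k$ is large and $\bar A_k$ is close to $x$. This gives the lower bound $-\Lambda^*(x)$.

\emph{Upper bound in {\rm(1)}.} Let $F$ be compact and $0<c<\inf_FI_\theta$. By Corollary \ref{local}(3) and $\theta>0$, there is $R$ such that
$$P(\bar T_k\in F,\ \tr\bar A_k>R)\le e^{-cn_k}\quad\text{for large }k .$$
For each $a\in\Pi_q$ we have $\Lambda^*(a)+\theta\inf_FK(\,\cdot\,|a)>c$. We combine Cram\'er's upper bound for a small closed ball around $a$ with Corollary \ref{local}(1), which is not needed if the infimum vanishes. This gives an open neighborhood $U_a$ of $a$ with
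$$P(\bar T_k\in F,\ \bar A_k\in U_a)\le e^{-cn_k}\quad\text{for large }k .$$
Finitely many $U_a$ cover $\{a\in\Pi_q:\tr a\le R\}$, and the weak LDP follows.

By Corollary \ref{trace},
$$P(\tr\bar T_k\ge t)\le P(\tr\bar A_k>R)+\bigl(2e^{-t/(2R)}\bigr)^{\mu_k}.$$
Under (E), choosing first $R$ and then $t$ large shows that $(\bar T_k)$ is exponentially tight. So the full LDP holds with a good rate function \cite[Lemma 1.2.18]{DZ}. If $q=1$ and (E) fails, then $\Lambda^*$ is nonincreasing with infimum $0$. As $I_\theta\le\Lambda^*$, the upper bound is then trivial for unbounded closed sets.

\emph{Proof of {\rm(2)}.} For $\theta=0$, (E) implies \eqref{super} by Chernoff's bound. The upper bound follows from Corollary \ref{local}(1) with $a=\sigma^2$ and from \eqref{super}. As $\nu$ has a second moment, $\bar A_k\to\sigma^2$ and $\max_{l\le n_k}\|s_l\|^2/n_k\to0$ in probability. So the lower bound follows from Corollary \ref{local}(2).
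\end{proof}

We can now determine the exact range of validity of the LDP of \cite{RV}.

\begin{corollary}
Let $\nu\ne\delta_0$ and $\mu_k,n_k\to\infty$. Then $(\bar T_k)$ satisfies the weak LDP with speed $n_k$ and rate function $\Lambda^*$ if and only if $\mu_k/n_k\to\infty$.
\end{corollary}

\begin{proof}
Only the necessity remains. Suppose that $\mu_k/n_k\to\theta<\infty$ along a subsequence. Comparing \eqref{lower} with the upper bound for small closed balls around $x=ta$, we obtain
$$\Lambda^*(ta)\le\Lambda^*(a)+\theta q(t-1-\ln t)\qquad(a\in\Pi_q,\ t>0).$$
Apply this $m$ times with $t^{1/m}$ and let $m\to\infty$. This gives $\Lambda^*(ta)\le\Lambda^*(a)$. For $t\to0$, lower semicontinuity yields $\Lambda^*(0)=\inf\Lambda^*=0$. But $\Lambda^*(0)\ge-\ln\int e^{-\|s\|^2}d\nu(s)>0$.
\end{proof}

\begin{remarks}
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] For $q=1$, $x>0$ and $0<\theta<\infty$,
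$$I_\theta(x)=\inf_{a>0}\Bigl(\Lambda^*(a)+\theta\Bigl(\frac xa-1-\ln\frac xa\Bigr)\Bigr).$$
If $s^2$ is exponentially distributed with mean $1$, then $I_\theta(x)\sim2\sqrt{\theta x}$ as $x\to\infty$. So $I_\theta$ need not be convex, and in general it is not the Legendre transform of a free energy as in \cite{RV}.
\item[\rm(2)] Part (2) of Theorem \ref{LDP} needs some condition on the tails. If $\nu$ has a polynomial tail and $\mu_k/\ln n_k\to\infty$, then a single large step produces a deviation with probability $e^{-o(\mu_k)}$.
\end{enumerate}
\end{remarks}

\section{The critical growth rate}

We finally combine the preceding estimates with the blocking argument familiar from Strassen's law of the iterated logarithm \cite{S}. As we use increments, we restrict ourselves to integer dimensions. The case $q=d=1$ is Theorem \ref{T1}(2).

\begin{theorem}
Let $n_k=k$ and $\mu_k=dp_k/2$ with $\mu_k/\ln\ln k\to\gamma\in\,]0,\infty[$, and let the directions be independent. Assume that $\nu$ has a moment of some order greater than $2$, or that the step sizes are common and $\nu$ has a second moment. Then almost surely $(\bar T_k)$ is bounded, and its set of limit points is
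$$\mathcal L:=\{\sigma w\sigma:\ w\in\Pi_q,\ K(w)\le1/\gamma\}.$$
\end{theorem}

\begin{proof}
We index the walks by $p$. We may assume that $X_l^p=U_l^ps_l^p$, where the $U_l^p$ are uniformly distributed on $\{U\in M_{p,q}:U^*U=I\}$ and are independent of each other and of all step sizes. For rational $\lambda>1$ put $m_j:=\lfloor\lambda^j\rfloor$. Almost surely, uniformly in $p\le j$,
\begin{equation}\label{frozen}
A^p_{m_j}/m_j\to\sigma^2\quad\text{and}\quad\max_{l\le m_j}\|s_l^p\|^2/m_j\to0\qquad(j\to\infty).
\end{equation}
For common step sizes this follows from Kolmogorov's law. If there is a moment of order $2+2\beta$ with $0<\beta\le1$, then the inequalities of Markov and von Bahr--Esseen \cite{BE} bound the exceptional probabilities by $O(jm_j^{-\beta})$, which is summable. From now on we fix step sizes satisfying \eqref{frozen} for all rational $\lambda>1$. Put $\tau:=1+\tr\sigma^2$, and choose $R$ with $(2e^{-R/2})^\gamma\le e^{-3}$.

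For $m_j\le k\le m_{j+1}$ we have $\mu_k=(\gamma+o(1))\ln j$. So the set $\mathcal P_j$ of dimensions used in this block has $O(\ln j)$ elements. Let $\epsilon>0$ and $F:=\{x:\dist(x,\mathcal L)\ge\epsilon\}$. The infimum of $K(\,\cdot\,|\sigma^2)$ over $F$ exceeds some $c>1/\gamma$. For $p\in\mathcal P_j$, Corollaries \ref{local}(1) and \ref{trace} give
\begin{gather*}
P(T^p_{m_j}/m_j\in F)\le j^{-c\gamma+o(1)},\\
P\Bigl(\max_{m_j\le k\le m_{j+1}}\|Y_k^p-Y_{m_j}^p\|^2\ge R\tau(\lambda-1)m_j\Bigr)\le j^{-3+o(1)} .
\end{gather*}
These bounds are summable over $j$ and $p\in\mathcal P_j$. By \eqref{AY}, almost surely,
$$\dist(T_k^{p_k}/m_j,\ \mathcal L)\le\epsilon+\sqrt{2R\tau(\lambda-1)}\quad\text{for large $j$ and }m_j\le k\le m_{j+1}.$$
Letting $\epsilon\to0$ and $\lambda\to1$, we see that $(\bar T_k)$ is bounded with all limit points in $\mathcal L$.

Conversely, let $x=\sigma w\sigma$ with $K(w)<c<1/\gamma$, and let $\lambda\ge2$ be an integer. With $p=p_{m_j}$, the increments $D_j:=Y_{m_j}^p-Y_{m_{j-1}}^p$ are independent. By \eqref{frozen} and Corollary \ref{local}(2),
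$$P\Bigl(\dist\bigl(D_j^*D_j/(m_j-m_{j-1}),\,x\bigr)<\epsilon\Bigr)\ge j^{-c\gamma+o(1)} .$$
So infinitely many of these events occur almost surely. By Corollary \ref{trace}, also $\|Y_{m_{j-1}}^p\|^2\le R\tau m_{j-1}$ for large $j$ almost surely. In view of \eqref{AY}, $(\bar T_k)$ has a limit point at distance at most $\epsilon+\sqrt{2R\tau/\lambda}$ from $(1-1/\lambda)x$. Letting $\epsilon\to0$ and $\lambda\to\infty$ shows that $x$ is almost surely a limit point. As $K$ is convex with $K(I)=0$, countably many such $x$ are dense in $\mathcal L$. This completes the proof.
\end{proof}

\end{document}
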